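\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\prt}{\partial}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Local asymptotic mixed normality for locally $\alpha$-stable L\'evy-type processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider high frequency observations of a L\'evy-type process in $\R^d$ whose jump kernel is the sum of a state dependent $\alpha$-stable part and a residual part of lower order. We prove the local asymptotic mixed normality property jointly in the drift, the intensity, the skewness and the index $\alpha$. The information is that of a non-linear regression with stable innovations, and the residual part contributes nothing to it. The coefficients need only be H\"older continuous, the residual kernel may be singular, and the transition density may be unbounded. For $\alpha\geq1$ the residual part may have any order $\beta<\alpha$. For $\alpha<1$, Lipschitz coefficients and a fixed time horizon, we require $\beta<\alpha^2/(2-\alpha)$, and we show that this is the best bound valid in all dimensions. The proof uses only integral estimates of the transition density and its non-negativity.
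\end{abstract}

\section{Introduction}

Over a short time $h$, a locally $\alpha$-stable process follows a deterministic curve and deviates from it by $h^{1/\alpha}$ times an almost stable random vector. Its jump kernel has a stable part, with state dependent intensity and skewness, and a residual part which accounts for tempering, resetting or microstructure noise. Solutions of SDEs driven by stable or tempered stable processes are the basic examples. Such a model is usually fitted to observations $X_0,X_h,\dots,X_{nh}$ as if they followed the non-linear regression
\begin{equation}\label{reg}
X_{ih}=\chi_h(X_{(i-1)h})+h^{1/\alpha}U_i
\end{equation}
with conditionally stable innovations $U_i$. This raises two questions.
\begin{itemize}
\item[(I)] What is the best possible precision in estimating the characteristics of $X$?
\item[(II)] Does the regression give the right answer to (I), or do the neglected terms carry information of their own?
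\end{itemize}
The standard way to answer (I) is to prove the \emph{local asymptotic mixed normality} (LAMN) property, which implies the convolution theorem and the asymptotic minimax bound \cite{Je82,LY00}. For elliptic diffusions this was done by Gobet \cite{Go01}. For stable noise the direct results concern L\'evy processes and scalar SDEs with a smooth drift and a constant scale coefficient; see Section \ref{srel}.

Kulik \cite{Ku19} constructed a wide class of real-valued locally stable processes and proved that one step of \eqref{reg} is accurate up to $O(h^\delta)$ in total variation, for some $\delta\in(0,1)$. He named the LAMN property as an intended application of such integral estimates. The estimate itself does not suffice. The errors of $n$ steps add up to $nh^\delta$, which is large. Moreover, the one-step laws that have to be compared differ by only $n^{-1/2}$, which may be far less than the error $h^\delta$. Nor can one rely on two-sided heat kernel bounds, since a singular residual kernel can make the density unbounded \cite[Example 3.1]{Ku19}.

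In this paper we prove the LAMN property for such processes in every dimension. All the stable characteristics are perturbed at once, including the index $\alpha$. The answer to (II) depends on $\alpha$. For $\alpha\geq1$ the regression always gives the right information. In the super-critical case $\alpha<1$ it does so under an explicit additional condition. Without such a condition, a residual kernel which does not depend on the parameter at all can make drifts distinguishable which the regression cannot separate.

The proof has two steps. We include the two models to be compared in a curve of models, indexed by $\eps\in[-1,1]$, on which they occupy the points $0$ and $\eps_n\approx n^{-1/2}$. First, we run the parametrix method in a space of H\"older functions of $\eps$. This bounds the second differences in $\eps$ of the remainder, in $L_1$. Second, we use that the density is non-negative along the \emph{whole} curve. A non-negative function with small second differences cannot have a large slope where it is small. This turns the $L_1$ bound into a bound in the Hellinger distance. No lower estimate for the transition density is needed.

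Section \ref{s2} describes the model, and Section \ref{s3} contains the results and their discussion. Section \ref{s4} is devoted to the parametrix. Theorems \ref{t1}--\ref{t3} are proved in Sections \ref{s5}--\ref{s7}. The bounds for stable densities are verified in the Appendix.

\section{Notation and preliminaries}\label{s2}

The letters $c,C$ denote positive constants which may change from line to line. For $\eta\in(0,1]$ and a function $f$ on $\R^d$ with values in a Banach space, $[f]_\eta$ is the H\"older seminorm and $\|f\|_\eta=\sup|f|+[f]_\eta$ is the norm of $C_b^\eta$.

Let $\mathcal C=C^{d+7}(S^{d-1})$. For $d=1$ an element of $\mathcal C$ is a pair of numbers, which encodes an intensity and a skewness. For $\lambda\in\mathcal C$ and $\alpha\in(0,2)\setminus\{1\}$ put
\[
A^\alpha_\lambda f(x)=\int\Big(f(x+u)-f(x)-1_{\alpha>1}\,u\cdot\nabla f(x)\Big)\frac{\lambda(u/|u|)}{|u|^{d+\alpha}}\,du .
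\]
If $\lambda$ is even, the bracket can be replaced by $\frac12(f(x+u)+f(x-u)-2f(x))$, and this defines $A^\alpha_\lambda$ for $\alpha=1$ as well. \emph{Whenever the value $\alpha=1$ is involved, $\mathcal C$ stands for the subspace of even functions.}

For $\lambda>0$ the operator $A^\alpha_\lambda$ generates a strictly stable process. We denote its density at time $1$ by $g(\alpha,\lambda;w)$. The Fourier transform gives
\begin{equation}\label{gid}
\begin{aligned}
g(\alpha,t\lambda;w)&=t^{-d/\alpha}g(\alpha,\lambda;t^{-1/\alpha}w),\\
A^\alpha_{\lambda'}\big(g(\alpha,\lambda;w-\cdot)\big)(x)&=\prt_\lambda g(\alpha,\lambda;w-x)[\lambda'],
\end{aligned}
\end{equation}
where $\prt_\lambda$ is the Fr\'echet derivative. Let $\lambda$ be bounded in $\mathcal C$ and bounded away from zero. Then, locally uniformly in $\alpha$,
\begin{equation}\label{gup}
|\prt_\alpha^i\prt_\lambda^j\nabla^kg(\alpha,\lambda;w)|\leq C(1+|w|)^{-d-\alpha-k}\log^i(2+|w|),\qquad i+j+k\leq4,
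\end{equation}
and for each fixed $\alpha$
\begin{equation}\label{glow}
g(\alpha,\lambda;w)\geq c(1+|w|)^{-d-\alpha}.
\end{equation}

For $\beta\in(0,2)\setminus\{1\}$ let $\mathcal M_\beta$ be the space of signed kernels $\nu(x,du)$ on $\R^d\setminus\{0\}$ with finite norm $\|\nu\|=\sup_x\int(|u|^\beta\wedge1)|\nu|(x,du)$. Put
\[
N^\nu f(x)=\int\Big(f(x+u)-f(x)-1_{\beta>1}\frac{u\cdot\nabla f(x)}{1+|u|^2}\Big)\nu(x,du).
\]
Treating $|u|\leq r$ and $|u|>r$ separately, we get
\begin{equation}\label{Nb}
\|N^\nu f\|_\infty\leq C\|\nu\|\,r^{-\beta}\big(\|f\|_\infty+r\|\nabla f\|_\infty+r^2\|\nabla^2f\|_\infty\big),\qquad r\in(0,1].
\end{equation}
A \emph{locally $\alpha$-stable operator} has the form
\begin{equation}\label{L}
Lf(x)=b(x)\cdot\nabla f(x)+A^\alpha_{\lambda(x)}f(x)+N^\nu f(x).
\end{equation}
For $\alpha<1$ the jumps are not compensated, so $b$ is the compensated drift of \cite{Ku19}. The process $X$ is the c\`adl\`ag solution of the martingale problem for $(L,C_c^\infty)$ with a fixed starting point $x_0$. We write $(\mathcal F_t)$ for its right-continuous natural filtration.

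\section{The main results}\label{s3}

\subsection{Conditions}

We call $(b,\alpha,\lambda,\nu)$ a \emph{model} if the following conditions hold.

\begin{itemize}
\item[$\mathbf H^{drift}$.] $b\in C_b^\eta$ for some $\eta\in(0,1]$ which satisfies the balance condition $\alpha+\eta>1$.
\item[$\mathbf H^{(\alpha)}$.] $\lambda\in C^\zeta_b(\R^d;\mathcal C)$ for some $\zeta\in(0,1]$, and $\lambda$ is bounded away from zero.
\item[$\mathbf H^{\nu}$.] $\nu\in\mathcal M_\beta$ for some $\beta<\alpha$. The total jump kernel of $L$ is non-negative. Moreover, $\sup_x|\nu|(x,\{|u|>R\})\to0$ as $R\to\infty$, and $\int f(u)\nu(x,du)$ is continuous in $x$ for $f\in C_c(\R^d\setminus\{0\})$.
\end{itemize}

For a model, $L$ maps $C_c^\infty$ into continuous functions vanishing at infinity, satisfies the positive maximum principle and is conservative. Hence the martingale problem has a solution for each initial law \cite[Theorems 4.5.4, 4.3.8]{EK86}. The solution is unique and has a transition density. Results of this kind are proved in \cite{Ku19,KKS21}; for our class both facts are contained in Proposition \ref{pmain} below. Put
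\[
\delta=\min\Big\{\frac{\alpha+\eta-1}{\alpha},\ \frac\eta\alpha,\ \frac\zeta\alpha,\ \frac{\alpha-\beta}{\alpha}\Big\}\in(0,1).
\]

We treat the drift itself as a parameter, and let the jump characteristics depend on a point $\vartheta$ of an open set $\Theta\subset\R^m$. The true model is $(b,\vartheta)$, and the symbols $\alpha,\lambda,\nu,\delta$ without indices refer to it.

\begin{itemize}
\item[$\mathbf H^{par}$.] The map $\vartheta\mapsto(\alpha_\vartheta,\lambda_\vartheta,\nu_\vartheta)$ from $\Theta$ to $\R\times C_b^\zeta(\R^d;\mathcal C)\times\mathcal M_\beta$ is of class $C^2$, and $(b,\alpha_\vartheta,\lambda_\vartheta,\nu_\vartheta)$ is a model for each $\vartheta$.
\item[$\mathbf H^{obs}$.] The step $h=h_n$ tends to $0$, and $ch^{-1}\leq n\leq Ch^{-\gamma}$ for some $\gamma\geq1$. If $\alpha<1$, then
\begin{equation}\label{cond}
\delta>\frac{2\gamma(1-\alpha)}{2(1-\alpha)+\gamma\alpha}.
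\end{equation}
\item[$\mathbf H^{alt}$.] The alternatives $(b_n,\vartheta_n)$ satisfy
\[
\|b_n-b\|_\eta\leq Cn^{-1/2}h^{1/\alpha-1},\qquad|\vartheta_n-\vartheta|\leq Cn^{-1/2}\log n .
\]
\end{itemize}

\begin{rem}
For $\alpha\geq1$ the H\"older exponents may be arbitrarily small, $\beta$ may be arbitrarily close to $\alpha$, and $\gamma$ is arbitrary. For a fixed horizon $nh=T$ we have $\gamma=1$, and \eqref{cond} reads $\delta>2(1-\alpha)/(2-\alpha)$. If $b$ and $\lambda$ are Lipschitz, this is the inequality $\beta<\alpha^2/(2-\alpha)$.
\end{rem}

\subsection{The main statements}

Fix a smooth probability density $\varphi$ supported in the unit ball, and let $\varphi_r=r^{-d}\varphi(\cdot/r)$. The \emph{regressor} $\chi_h$ is the flow, at time $h$, of the vector field $b*\varphi_{h^{1/\alpha}}$. The \emph{innovations} $U_i$ are defined by \eqref{reg}. Both are built from the true $b$ and $\alpha$. Let $p_x$ and $p_{n,x}$ be the densities of $U_1$ given $X_0=x$, under the true model and under the alternative respectively. Put $g_x=g(\alpha,\lambda(x);\cdot)$.

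Write $\alpha_n=\alpha_{\vartheta_n}$ and $\lambda_n=\lambda_{\vartheta_n}$. In the regression, passing to the alternative changes the location, the index and the intensity of the innovation by $n^{-1/2}v_n(x)$, where
\begin{equation}\label{vn}
v_n(x)=\sqrt n\,\Big(h^{1-1/\alpha}\big(b_n(x)-b(x)\big),\ \alpha_n-\alpha,\ h^{1-\alpha_n/\alpha}\lambda_n(x)-\lambda(x)\Big).
\end{equation}
For $v=(v^b,v^\alpha,v^\lambda)\in\R^d\times\R\times\mathcal C$ define the stable score and the Fisher information
\[
S_x(v;w)=\frac{-v^b\cdot\nabla g+v^\alpha\prt_\alpha g+\prt_\lambda g[v^\lambda]}{g}(\alpha,\lambda(x);w),\qquad I_x(v)=\int S_x(v;w)^2g_x(w)\,dw .
\]
By \eqref{gup} and \eqref{glow}, $|S_x(v;w)|\leq C|v|\log(2+|w|)$. Also $\int S_x(v;\cdot)g_x=0$.

Our first result says that the true density responds to a change of the model in the same way as the stable one. The error is small compared with $n^{-1/2}$, although the densities themselves may be much further apart.

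\begin{thm}\label{t1}
Let $\mathbf H^{par}$, $\mathbf H^{obs}$ and $\mathbf H^{alt}$ hold. There is $\kappa>0$ such that, for all large $n$ and all $x$,
\begin{equation}\label{tv}
\int|p_x-g_x|\,dw\leq C(h^\delta+h^\zeta),
\end{equation}
\begin{equation}\label{hel}
\int\Big(\sqrt{p_{n,x}}-\sqrt{p_x}-\frac1{2\sqrt n}S_x(v_n(x);\cdot)\sqrt{g_x}\Big)^2dw\leq\frac{Ch^\kappa}{n}.
\end{equation}
\end{thm}

Let $\P_n$ and $\P_n'$ be the laws of $(X_h,\dots,X_{nh})$ under the true model and under the alternative. By $d\P'_n/d\P_n$ we mean the density of the absolutely continuous part.

\begin{thm}\label{t2}
Under the assumptions of Theorem \ref{t1}, let $v_n$ converge uniformly to a bounded continuous function $v$. Put $s(x,w)=S_x(v(x);w)$, $I(x)=I_x(v(x))$, and
\[
\xi_i=s(X_{(i-1)h},U_i)1_{|U_i|\leq n^{1/\alpha}},
\]
\[
M_n=\frac1{\sqrt n}\sum_{i=1}^n\big(\xi_i-\E[\xi_i|\mathcal F_{(i-1)h}]\big),\qquad J_n=\frac1n\sum_{i=1}^nI(X_{(i-1)h}).
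\]
Then, under the true model,
\begin{equation}\label{laq}
\log\frac{d\P_n'}{d\P_n}=M_n-\frac12J_n+o_{\P}(1).
\end{equation}

I. If $nh=T$ is fixed, then
\[
J_n\to J=\frac1T\int_0^TI(X_t)\,dt\quad\text{a.s.},\qquad M_n\to\sqrt J\,\mathcal N\quad\text{stably in law},
\]
where $\mathcal N$ is standard normal and independent of $X$.

II. If $J_n$ converges in probability to a constant $J$, then $M_n$ converges in law to $\sqrt J\,\mathcal N$.
\end{thm}

Part I is the LAMN property. Part II gives local asymptotic normality whenever the law of large numbers holds for $J_n$, as it typically does in ergodic models with $nh\to\infty$.

\begin{rem}
By \eqref{tv}, the conditional mean of $\xi_i$ is $O((h^\delta+h^\zeta+n^{-1})\log n)$. If $\min(\delta,\zeta)>\gamma/2$, the centering in $M_n$ can therefore be dropped. The central sequence is then the score of the regression \eqref{reg}, and it does not involve $\nu$.
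\end{rem}

The last result shows that a restriction like \eqref{cond} is necessary.

\begin{thm}\label{t3}
Let $0<\beta<\alpha<1$ and
\begin{equation}\label{fail}
\frac{\alpha-\beta}{\alpha}<\Big(1-\frac\beta d\Big)\frac{2(1-\alpha)}{2-\alpha}.
\end{equation}
Let $\lambda\equiv1$, $x_0=0$ and $h=1/n$. There is a non-negative kernel $\nu\in\mathcal M_\beta$ satisfying $\mathbf H^\nu$ with the following property. Along a subsequence, the laws of the observations for the constant drifts $b=0$ and $b_n=n^{1/2-1/\alpha}e_1$, with the same $\alpha,\lambda,\nu$, are asymptotically singular.
\end{thm}

For these two drifts $v_n\equiv(e_1,0,0)$, and the conclusion of Theorem \ref{t2} would make the laws contiguous. In every dimension, \eqref{fail} holds when $\beta$ is close enough to $\alpha$. For every $\beta>\alpha^2/(2-\alpha)$ it holds when $d$ is large enough.

\subsection{Parametric families and SDEs}

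Let $\mu\mapsto b(\mu,\cdot)\in C_b^\eta$ be of class $C^1$, and take $\mu_n=\mu+n^{-1/2}h^{1/\alpha-1}u_1$. Then $v^b=\prt_\mu b\,u_1$. For the jump parameters there are three typical cases.
\begin{itemize}
\item[(a)] The index is known. Take $\vartheta_n=\vartheta+n^{-1/2}u_2$. Then $v^\alpha=0$ and $v^\lambda=\prt_\vartheta\lambda\,u_2$.
\item[(b)] $\vartheta=(\vartheta',\alpha)$. Take $\vartheta_n'=\vartheta'+n^{-1/2}u_2$ and $\alpha_n=\alpha+u_3/(\sqrt n\log(1/h))$. Then $v^\alpha=0$ and $v^\lambda=\prt_{\vartheta'}\lambda\,u_2+\lambda u_3/\alpha$.
\item[(c)] $\vartheta=(\vartheta_0,\vartheta',\alpha)$, and $\vartheta_0$ enters $\lambda$ as a factor $e^{\vartheta_0}$. The choice (b) now gives a degenerate information. Take instead
\[
\vartheta_n=\vartheta+n^{-1/2}\big(u_0-u_3\alpha^{-1}\log(1/h),\ u_2,\ u_3\big).
\]
Then $v^\alpha=u_3$ and $v^\lambda=\lambda u_0+\prt_{\vartheta'}\lambda\,u_2+\prt_\alpha\lambda\,u_3$.
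\end{itemize}
In each case $v$ is linear in $u$. Hence $M_n$ is a linear form in $u$, and $J_n,J$ are quadratic forms. By the Cram\'er--Wold device, Theorem \ref{t2} gives the LAMN property in its usual vector form whenever the form $J$ is a.s.\ non-degenerate.

As an example, consider the SDE
\[
dX_t=b(\mu,X_t)\,dt+\sigma(\vartheta',X_{t-})\,dZ_t,
\]
where $Z$ is a symmetric pure jump L\'evy process with the L\'evy density $|z|^{-d-\alpha}e^{-\tau|z|}$, $\tau\geq0$. Suppose that $b$ and $\sigma$ are bounded Lipschitz functions of $x$, which are respectively $C^1$ and $C^2$ in the parameters with respect to the Lipschitz norm. Suppose also that $\sigma^{-1}$ is bounded. The generator has the form \eqref{L} with
\[
\lambda(x)(e)=\frac{|\sigma^{-1}e|^{-d-\alpha}}{|\det\sigma|},\qquad\nu(x,du)=\big(e^{-\tau|\sigma^{-1}u|}-1\big)\frac{\lambda(x)(u/|u|)}{|u|^{d+\alpha}}\,du .
\]
Any $\beta$ with $(\alpha-1)_+<\beta<\alpha\wedge1$ is admissible. For $\alpha<1$ we can thus make $\delta$ arbitrarily close to $1$. So, on a fixed horizon, Theorem \ref{t2} applies to $(\mu,\vartheta',\alpha)$ for every $\alpha\in(0,2)$.

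\subsection{Possible extensions}

Our class does not contain all the processes of \cite{Ku19}. We have excluded unbounded drifts, drifts which are merely continuous, totally skewed stable parts, and skewed stable parts with $\alpha=1$. We also do not construct estimators. For $\alpha<1$ there is a gap between \eqref{cond} and \eqref{fail} in each fixed dimension, and the exact threshold there remains open. Theorem \ref{t3} concerns the residual kernel only; we do not claim that the H\"older exponents required by \eqref{cond} are optimal.

\subsection{Some related results}\label{srel}

\emph{1. L\'evy processes.} A\"it-Sahalia and Jacod \cite{AJ07,AJ08} computed the limiting Fisher information of a stable process perturbed by a less active L\'evy process. Local asymptotic normality for locally stable L\'evy processes with a nuisance component is due to Ivanenko, Kulik and Masuda \cite{IKM15}. The non-diagonal normalization in (c) is due to Brouste and Masuda \cite{BM18}. These works rely on independent increments.

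\emph{2. LAMN for SDEs.} Cl\'ement and Gloter \cite{CG15} and Cl\'ement, Gloter and Nguyen \cite{CGN19} used Malliavin calculus for scalar equations with a smooth drift and a constant scale coefficient. Brouste, Denis and Ng\^o \cite{BDN25} added the index as a parameter, again for a constant scale. For scalar equations with smooth, possibly non-constant coefficients, Cl\'ement \cite{Cl23} gave conditions under which the whole sample is close in total variation to an Euler-type scheme. Where it applies, that result reduces the statistical problem to a regression. Our proof does not need such closeness. We know of no earlier LAMN result for this type of process which allows H\"older coefficients, state dependent skewness, a singular state dependent residual kernel, or $d>1$.

\emph{3. Estimators.} Estimators based on the stable regression, with mixed normal limits, were constructed for scalar SDEs by Masuda \cite{Ma19} and by Cl\'ement and Gloter \cite{CG20}. The distinction between (b) and (c) comes from \cite{CG20}. Theorem \ref{t2} provides the lower bound against which such estimators are to be judged.

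\emph{4. The method.} Freezing the coefficients along a mollified backward flow, and summing the parametrix series in $L_1$, follow \cite{Ku19}. Lemma \ref{lpos} is an integrated, finite difference relative of Glaeser's inequality for non-negative functions \cite{Gl63}; compare \cite{LV95}. The passage from \eqref{hel} to \eqref{laq} is Le Cam's classical argument, in the form used for dependent data in \cite{Je82}.

\section{Preliminaries to the proofs: a parametrix depending on a parameter}\label{s4}

\subsection{A curve of models}

Put $\eps_n=n^{-1/2}\log^3n$, and for $|\eps|\leq1$ consider the model with the parameters
\[
b+\frac{\eps}{\eps_n}(b_n-b),\qquad\vartheta(\eps)=\vartheta+\frac{\eps}{\eps_n}(\vartheta_n-\vartheta).
\]
It is well defined for large $n$, because $|\vartheta'(\eps)|\leq C\log^{-2}n$. The true model corresponds to $\eps=0$ and the alternative to $\eps=\eps_n$. Write $\alpha^\eps=\alpha_{\vartheta(\eps)}$. The rescaled process $h^{-1/\alpha}X_{ht}$ solves the martingale problem for
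\[
L^\eps=b^\eps\cdot\nabla+A^{\alpha^\eps}_{\lambda^\eps(x)}+N^\eps,
\]
where $N^\eps$ is the rescaled residual operator and
\[
b^\eps(x)=h^{1-1/\alpha}\Big(b+\frac\eps{\eps_n}(b_n-b)\Big)(h^{1/\alpha}x),\qquad\lambda^\eps(x)=h^{1-\alpha^\eps/\alpha}\lambda_{\vartheta(\eps)}(h^{1/\alpha}x).
\]
Put $\varrho=h^\delta$. Since $\log n\asymp\log(1/h)$, the factor $h^{1-\alpha^\eps/\alpha}$ tends to $1$ and has bounded derivatives in $\eps$. Hence $\alpha^\eps\to\alpha$ uniformly, $\lambda^\eps\geq c$, and for $k=0,1,2$
\begin{equation}\label{sc1}
|\prt_\eps^k\alpha^\eps|+|\prt^k_\eps\lambda^\eps|+|\prt_\eps^{k+1}b^\eps|\leq C,\qquad[\prt_\eps^kb^\eps]_\eta+[\prt_\eps^k\lambda^\eps]_{\alpha\delta}\leq C\varrho .
\end{equation}
By \eqref{Nb}, applied with $rh^{1/\alpha}$ in place of $r$,
\begin{equation}\label{sc2}
\|\prt_\eps^kN^\eps f\|_\infty\leq C\varrho\,r^{-\beta}\big(\|f\|_\infty+r\|\nabla f\|_\infty+r^2\|\nabla^2f\|_\infty\big),\qquad r\in(0,1].
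\end{equation}
Finally, Taylor's formula and \eqref{vn} give
\begin{equation}\label{sc3}
\eps_n\,\prt_\eps\big(b^\eps(x),\alpha^\eps,\lambda^\eps(x)\big)\big|_{\eps=0}=n^{-1/2}v_n(h^{1/\alpha}x)+O(\eps_n^2).
\end{equation}
The function $b^\eps$ is bounded, but not uniformly in $n$. Its supremum does not enter the constants of this section.

\subsection{The zero order approximation}

For $r\in(0,1]$ let $B=b^\eps*\varphi_r$ and $\Lambda=\lambda^\eps*\varphi_r$. Define functions $z(s)$ and $H(s)$, which also depend on $r,\eps,y$, by
\[
\frac{d}{ds}z(s)=-B(z(s)),\qquad z(0)=y,\qquad H(s)=\int_0^s\Lambda(z(s'))\,ds' .
\]
For $t\in(0,1]$ we take $r=t^{1/\alpha}$, write $z=z(t)$ and $H=H(t)$, and put
\begin{equation}\label{q}
q_t^\eps(x,y)=g(\alpha^\eps,H;z-x)=\ell^{-d}g(\alpha^\eps,H/t;w),\qquad\ell=t^{1/\alpha^\eps},\quad w=\frac{z-x}{\ell}.
\end{equation}
Unlike in \cite{Ku19}, the intensity is mollified too, and a single scale $r$ is used along the whole trajectory. This makes $q_t^\eps$ twice differentiable in $\eps$.

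A unit change of $\eps$ moves $z$ by about $t$, while the kernel has width about $r$. We therefore introduce
\[
m_t=\max(1,t/r)=t^{-(1/\alpha-1)_+},\qquad D=m_t^{-1}\prt_\eps,\qquad E=r\prt_r .
\]

\begin{lem}\label{lflow}
Let $r=t^{1/\alpha}$ and $s\leq t$. Then $\nabla_yz(s)=\mathrm{Id}+O(\varrho t^\delta)$, $|Dz(s)|+|D^2z(s)|\leq Cr$, and for $k=0,1,2$
\[
|D^kEz(s)|\leq C\varrho t^\delta r,\qquad|D^kH(s)|\leq Ct,\qquad|D^kEH(s)|\leq C\varrho t^{\delta+1}.
\]
\end{lem}

\begin{proof}
By the definition of $\delta$ we have $r^\eta\leq t^{\delta-1}r$. The functions $E\varphi_r$ and $\nabla\varphi_r$ have zero integrals. So \eqref{sc1} gives, for $i\leq1$ and $i+j\geq1$,
\begin{equation}\label{moll}
|D^kE^i\nabla^jB|\leq C\varrho t^{\delta-1}r^{1-j},\qquad|D^kE^i\nabla^j\Lambda|\leq C\varrho t^\delta r^{-j}.
\end{equation}
In addition, $|D^k\Lambda|\leq C$, $|DB|\leq C/m_t\leq Cr/t$ and $D^2B=0$.

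Every derivative of $z(s)$ solves a linear equation with the matrix $-\nabla B$, and $t|\nabla B|\leq C\varrho t^\delta$. This proves the claim on $\nabla_yz$. The other derivatives vanish at $s=0$, and we bound them in the order $Dz$, $D^2z$, $Ez$, $DEz$, $D^2Ez$. By the chain rule, \eqref{moll} and the bounds already obtained, the free term of the equation is $O(r/t)$ for the first two and $O(\varrho t^{\delta-1}r)$ for the last three. Gronwall's lemma gives the bounds for $z$. Those for $H$ follow by differentiating under the integral.
\end{proof}

For a kernel $K$ put $\|K\|=\sup_x\int|K(x,y)|\,dy$. This is the norm of the corresponding operator on bounded functions. Define the differential error term $\Phi_t^\eps=(L^\eps_x-\prt_t)q_t^\eps$.

\begin{lem}\label{lPhi}
For every $\kappa>0$, all large $n$, and $k=0,1,2$,
\[
\|\prt_\eps^kq_t^\eps\|\leq Ct^{-\kappa}m_t^k,\qquad\|\prt_\eps^k\Phi_t^\eps\|\leq C\varrho\,t^{\delta-1-\kappa}m_t^k,\qquad t\in(0,1],\ |\eps|\leq1 .
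\]
\end{lem}

\begin{proof}
Write $F\lesssim F'$ if, for every $\kappa>0$ and all large $n$, we have $F\leq Ct^{-\kappa}F'$. Since $\alpha^\eps\to\alpha$, we have $\ell\lesssim r\lesssim\ell$, and $|D^k\log\ell|\lesssim1$. Lemma \ref{lflow} then gives $|D^kw|\lesssim1+|w|$.

Fix $\alpha'$ with $\max(\alpha\delta,3\alpha/4)<\alpha'<\alpha$, and let $G(w)=(1+|w|)^{-d-\alpha'}$. In \eqref{gup}, each derivative in $w$ gains a factor $(1+|w|)^{-1}$. Hence \eqref{gid}, \eqref{q} and the chain rule yield, for $j,k\leq2$,
\begin{equation}\label{qb}
|D^k\nabla_x^jq^\eps_t|\lesssim r^{-d-j}(1+|w|)^{-j}G(w),\qquad\big|D^k\big(\prt_\lambda g(\alpha^\eps,H;z-x)\big)\big|\lesssim t^{-1}r^{-d}G(w).
\end{equation}
The map $y\mapsto z$ is a diffeomorphism with Jacobian close to $1$. Therefore
\begin{equation}\label{int}
\int(1+|w|)^{\alpha\delta}G(w)\,dy\lesssim r^d .
\end{equation}
In particular $\|D^k\nabla_x^jq_t^\eps\|\lesssim r^{-j}$, which contains the first claim.

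The total derivatives of $z$ and $H$ in $t$ are $-B(z)+Ez/(\alpha t)$ and $\Lambda(z)+EH/(\alpha t)$. By the second identity in \eqref{gid},
\[
\begin{aligned}
\Phi_t^\eps={}&\Big(b^\eps(x)-B(z)+\frac{Ez}{\alpha t}\Big)\cdot\nabla_xq_t^\eps\\
&+\prt_\lambda g(\alpha^\eps,H;z-x)\Big[\lambda^\eps(x)-\Lambda(z)-\frac{EH}{\alpha t}\Big]+N^\eps_xq_t^\eps .
\end{aligned}
\]
By \eqref{sc1},
\[
\begin{aligned}
|\prt_\eps^kb^\eps(x)-(\prt_\eps^kB)(z)|&\leq C\varrho(r+|x-z|)^\eta\lesssim\varrho t^{\delta-1}r(1+|w|),\\
|\prt_\eps^k\lambda^\eps(x)-(\prt_\eps^k\Lambda)(z)|&\leq C\varrho(r+|x-z|)^{\alpha\delta}\lesssim\varrho t^\delta(1+|w|)^{\alpha\delta}.
\end{aligned}
\]
The terms in which $D$ falls on $z$, $Ez$ or $EH$ obey the same bounds, by \eqref{moll} and Lemma \ref{lflow}. So these are bounds for $D^k$ of the two brackets in $\Phi_t^\eps$. Together with \eqref{qb} and \eqref{int}, they show that $D^k$ of each of the first two terms has norm $\lesssim\varrho t^{\delta-1}$.

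For the last term, apply \eqref{sc2} to the functions $\int D^lq_t^\eps(\cdot,y)f(y)\,dy$ with $|f|\leq1$ and $l\leq k$. This gives the bound $\varrho r^{-\beta}\leq\varrho t^{\delta-1}$, up to the factor $Ct^{-\kappa}$.
\end{proof}

\subsection{Summation of the series}

For small $\alpha$ the function $t^{\delta-1}m_t^2$ is not integrable, so we cannot differentiate the parametrix series twice. We use finite differences instead. Fix
\begin{equation}\label{a}
a\in(0,2)\quad\text{with}\quad a(1/\alpha-1)<\delta .
\end{equation}
For a family of kernels $K^\eps$, $|\eps|\leq1$, put $\Delta_\sigma K^\eps=K^{\eps+\sigma}-K^\eps$ and
\[
\tn K=\sup_\eps\|K^\eps\|+\sup_{\eps,\sigma}\sigma^{-a/2}\|\Delta_\sigma K^\eps\|+\sup_{\eps,\sigma}\sigma^{-a}\|\Delta_\sigma^2K^\eps\|,
\]
where $\sigma>0$ and all arguments stay in $[-1,1]$. For compositions of kernels we have
\[
\Delta^2_\sigma(KF)^\eps=(\Delta_\sigma^2K^\eps)F^{\eps+2\sigma}+2(\Delta_\sigma K^\eps)(\Delta_\sigma F^{\eps+\sigma})+K^\eps\Delta_\sigma^2F^\eps,
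\]
and a similar formula for $\Delta_\sigma$. Hence $\tn{KF}\leq2\tn K\,\tn F$.

\begin{prop}\label{pmain}
For large $n$ and $|\eps|\leq1$, the martingale problem for $L^\eps$ is well posed. Its solution has a transition density, which at time $1$ equals
\[
p^\eps=q_1^\eps+R^\eps,\qquad\text{where}\quad\tn R\leq C\varrho .
\]
\end{prop}

\begin{proof}
If $\|\prt_\eps^kK^\eps\|\leq Am^k$ for $k=0,1,2$, with $m\geq1$, then $\|\Delta^k_\sigma K^\eps\|\leq CA\min(1,\sigma m)^k$. Hence $\tn K\leq CAm^a$. By Lemma \ref{lPhi} and \eqref{a}, there is $\delta_0>0$ such that
\begin{equation}\label{tri}
\tn{q_t}\leq Ct^{\delta_0-1},\qquad\tn{\Phi_t}\leq C\varrho t^{\delta_0-1}.
\end{equation}

Fix $n$ and $\eps$, and let $\pi_t$ be the marginal laws of any solution. The characteristics are bounded and have uniformly small tails, so the martingale property extends to $C_b^2$. For $f\in C_c^\infty$ and $s\geq\tau>0$, the function $q_s^\eps f(x)$ has bounded continuous derivatives, one in $s$ and two in $x$. Therefore, for $\tau<t\leq1$,
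\[
\pi_{t-\tau}(q_\tau^\eps f)=\pi_0(q_t^\eps f)+\int_\tau^t\pi_{t-s}(\Phi_s^\eps f)\,ds .
\]
In the integral defining $q_\tau^\eps f(x)$, change the variable $y$ to $w$. For fixed $w$ and $\tau\to0$ we have $y-x\to0$ and $H/\tau\to\lambda^\eps(x)$, and the Jacobian of $y\mapsto z$ tends to $1$, all uniformly in $x$. By dominated convergence, $q_\tau^\eps f\to f$ uniformly. So
\[
\pi_t(f)=\pi_0(q_t^\eps f)+\int_0^t\pi_{t-s}(\Phi_s^\eps f)\,ds .
\]
Both sides are finite measures in $f$, so the identity holds for all bounded Borel $f$.

Write $(K\circledast F)_t=\int_0^tK_{t-s}F_s\,ds$. Iterating the last identity, we get $\pi_t=\pi_0p_t^\eps$ with
\[
p_t^\eps=q_t^\eps+\sum_{k\geq1}\big(q^\eps\circledast(\Phi^\eps)^{\circledast k}\big)_t .
\]
Indeed, by \eqref{tri} the $k$-th term has $\tn{\cdot}$-norm at most
\[
C(C\varrho)^k\,t^{(k+1)\delta_0-1}\frac{\Gamma(\delta_0)^{k+1}}{\Gamma((k+1)\delta_0)},
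\]
and the remainder of the iteration tends to zero for the same reason. Summing at $t=1$ gives the bound for $R$.

The marginals are thus determined by $\pi_0$ on $[0,1]$, and then for all times by restarting. Uniqueness and the Markov property follow from \cite[Theorem 4.4.2]{EK86}.
\end{proof}

Condition \eqref{cond} has not been used so far. Taking $b_n=b$ and $\vartheta_n=\vartheta$, we see that every model is well posed.

\section{Proof of Theorem \ref{t1}}\label{s5}

\subsection{From second differences to the Hellinger distance}

\begin{lem}\label{lpos}
Let $a\in(0,2)$, and let $p^\eps=q^\eps+R^\eps$, $|\eps|\leq1$, be non-negative functions on $\R^d$. Suppose that $q^\eps(y)$ is of class $C^2$ in $\eps$, that $q^0>0$, and that $Q=\max_{k\leq2}\sup_\eps|\prt_\eps^kq^\eps|$ satisfies
\[
\int\frac{Q^4}{(q^0)^3}\,dy\leq K .
\]
Suppose also that $\|R^\eps\|_{L_1}\leq\varrho$ and $\|\Delta_\sigma^2R^\eps\|_{L_1}\leq\varrho\sigma^a$ for all admissible $\eps,\sigma$. Put $\dot q=\prt_\eps q^\eps|_{\eps=0}$. Then, for $\eps>0$ with $\varrho+\eps$ below an absolute constant,
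\[
\int\Big(\sqrt{p^\eps}-\sqrt{p^0}-\frac{\eps\,\dot q}{2\sqrt{q^0}}\Big)^2dy\leq C\Big(\eps^2(\varrho+\eps)^{1/4}+\varrho\,\eps^a\Big),
\]
where $C$ depends only on $a$ and $K$.
\end{lem}

\begin{proof}
Let $\sigma_j=2^j\eps$, and choose $k_*$ with $\frac14<\sigma_{k_*}\leq\frac12$. For $0\leq j\leq k_*$ put
\[
e_j=|R^{\sigma_j}+R^{-\sigma_j}-2R^0|+|R^{2\sigma_j}-2R^{\sigma_j}+R^0|,
\]
and let
\[
A=\sum_j4^{-j}e_j,\qquad R^*=|R^0|+|R^{\sigma_{k_*}}|+\sum_je_j .
\]
Since $0<a<2$, we have $\int A\leq C\varrho\eps^a$ and $\int R^*\leq C\varrho$. Since $Q\geq q^0$, the integrals of $q^0$, $Q$ and $Q^2/q^0$ are at most $K$.

\emph{Step 1: a bound valid everywhere.} We claim that
\begin{equation}\label{gl}
\big(\sqrt{p^\eps}-\sqrt{p^0}\big)^2\leq CA',\qquad A'=A+\eps^2(Q+p^0).
\end{equation}
Put $d_j=p^{\sigma_j}-p^0$ and $d_j^-=p^{-\sigma_j}-p^0$. The second differences of $q$ with step $\sigma_j$ are at most $\sigma_j^2Q$. Hence
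\[
|d_j+d_j^-|+|d_{j+1}-2d_j|\leq C4^jA' .
\]
Non-negativity gives $d_k\geq-p^0$ and $d_k^-\geq-p^0$. So $|d_k|\leq p^0+C4^kA'$. Telescoping $2^{-j}d_j$, we obtain
\[
|d_0|\leq2^{-k}|d_k|+C\sum_{j<k}2^jA'\leq2^{-k}p^0+C2^kA',\qquad0\leq k\leq k_* .
\]
If $p^0\leq A'$, take $k=0$. Then the left side of \eqref{gl} is at most $|d_0|\leq CA'$. Otherwise $1<\sqrt{p^0/A'}\leq\eps^{-1}$, and we can take $2^k$ comparable to $\sqrt{p^0/A'}$. Then the left side of \eqref{gl} is at most $d_0^2/p^0\leq CA'$.

\emph{Step 2: the set where the remainder is relatively large.} Let $\omega=(\varrho+\eps)^{1/2}$ and $\mathcal B=\{R^*+\eps Q>\omega q^0\}$. Then $\int_{\mathcal B}q^0\leq C\omega$ and $\int_{\mathcal B}p^0\leq C\omega$. By the Cauchy inequality,
\[
\int_{\mathcal B}Q\leq\int_{\mathcal B}\frac{Q^2}{q^0}\leq C\omega^{1/2}.
\]
By \eqref{gl} and $|\dot q|\leq Q$, the set $\mathcal B$ contributes at most $C(\varrho\eps^a+\eps^2\omega^{1/2})$.

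\emph{Step 3: the complement of $\mathcal B$.} Telescoping as above, now for $R$, gives
\[
|R^\eps-R^0|\leq2^{-k_*}R^*+\sum_j2^{-j}e_j\leq4\eps R^*+\sqrt{AR^*}.
\]
Outside $\mathcal B$ we have $A\leq R^*\leq\omega q^0$ and $\eps Q\leq\omega q^0$. So both $p^0$ and $p^\eps$ equal $q^0(1+O(\omega))$, and
\[
\sqrt{p^\eps}-\sqrt{p^0}=\frac{\eps\dot q+O(\eps^2Q)+R^\eps-R^0}{2\sqrt{q^0}}\,\big(1+O(\omega)\big).
\]
The integrand in the statement is therefore at most $C(\eps^2\omega^2Q^2/q^0+A)$. Its integral is at most $C(\eps^2\omega^2+\varrho\eps^a)$.
\end{proof}

\subsection{Completion of the proof}

By $\mathbf H^{obs}$ we can choose $a$ satisfying \eqref{a} and
\begin{equation}\label{a2}
\delta>\gamma(1-a/2).
\end{equation}
Indeed, if $\delta\geq2(1/\alpha-1)$, and in particular if $\alpha\geq1$, we take $a$ close to $2$. Otherwise we take $a$ slightly below $\alpha\delta/(1-\alpha)$. For this limiting value, \eqref{a2} is exactly \eqref{cond}.

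We work in the rescaled variables, with $t=r=\ell=1$. Fix the starting point $x$ and let $\bar x=h^{1/\alpha}x$. The rescaled regressor $\chi$ is the inverse of the map $y\mapsto z$ for $\eps=0$. The innovation is $U=y-\chi(x)$. In this variable $p^0(x,\cdot)$ and $p^{\eps_n}(x,\cdot)$ are the densities $p_{\bar x}$ and $p_{n,\bar x}$. Write $q^\eps=q_1^\eps(x,\cdot)$. By Lemma \ref{lflow},
\begin{equation}\label{wU}
z-x=U+O(\varrho|U|)\quad\text{for }\eps=0,
\end{equation}
and $z$ changes by $O(1)$ as $\eps$ varies. Hence \eqref{qb} and \eqref{glow} give
\[
Q\leq C(1+|U|)^{-d-\alpha'},\qquad q^0\geq c(1+|U|)^{-d-\alpha}.
\]
Since $4\alpha'>3\alpha$, Lemma \ref{lpos} applies, with $C\varrho$ in place of $\varrho$ by Proposition \ref{pmain}.

It remains to identify $q^0$ and $\dot q$. From now on $\eps=0$, and a dot denotes the derivative in $\eps$ at this point. We have
\[
\dot q=\big(\dot z\cdot\nabla g+\dot\alpha\,\prt_\alpha g+\prt_\lambda g[\dot H]\big)(\alpha,H;z-x),
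\]
and by \eqref{moll}
\[
\dot z=-\int_0^1\dot B(z(s))\,ds+O(\varrho),\qquad\dot H=\int_0^1\dot\Lambda(z(s))\,ds+O(\varrho).
\]
The original drift is bounded. So, in the original units, the trajectory $z(s)$ and its mollification neighbourhood stay within the distance $C(h+h^{1/\alpha}(1+|U|))$ of $\bar x$. Let
\[
\theta(U)=\min\big(1,\ h+h^{1/\alpha}(1+|U|)\big).
\]
The H\"older continuity of the coefficients gives
\[
|H-\lambda(\bar x)|\leq C\theta^\zeta,\qquad|\dot H-\dot\lambda(x)|+|\dot z+\dot b(x)|\leq C(\varrho+\theta^{\eta\wedge\zeta}).
\]

By \eqref{gup} and \eqref{wU}, $|q^0-g_{\bar x}|\leq C(\varrho+\theta^\zeta)(1+|U|)^{-d-\alpha}$. Also $\theta^\zeta\leq h^\zeta+\varrho(1+|U|)^{\alpha\delta}$, and $\delta<1$. Together with $\|R^0\|\leq C\varrho$ this proves \eqref{tv}.

In the same way, with $\dot v=(\dot b(x),\dot\alpha,\dot\lambda(x))$, the bounds \eqref{gup} and \eqref{glow} give
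\[
\Big|\frac{\dot q}{\sqrt{q^0}}-S_{\bar x}(\dot v;U)\sqrt{g_{\bar x}(U)}\Big|\leq C(\varrho+\theta^{\eta\wedge\zeta})\frac{\log(2+|U|)}{(1+|U|)^{(d+\alpha)/2}} .
\]
The squared $L_2$ norm of the right side is at most $Ch^{\kappa_1}$ for some $\kappa_1>0$. By \eqref{sc3}, $\eps_n\dot v=n^{-1/2}v_n(\bar x)+O(\eps_n^2)$. Hence, by Lemma \ref{lpos}, the left side of \eqref{hel} is at most
\[
C\Big(\eps_n^2(\varrho+\eps_n)^{1/4}+\varrho\eps_n^a+\eps_n^2h^{\kappa_1}+\eps_n^4\Big).
\]
Here $n\eps_n^2=\log^6n$, $\eps_n\leq Ch^{1/2}\log^3n$, and
\[
n\varrho\eps_n^a\leq Ch^{\delta-\gamma(1-a/2)}\log^6n .
\]
Since $\log n\leq C\log(1/h)$, inequality \eqref{a2} gives \eqref{hel}. \qed

\section{Proof of Theorem \ref{t2}}\label{s6}

Let $\bar s(x,w)=s(x,w)1_{|w|\leq n^{1/\alpha}}$, so that $|\bar s|\leq C\log n$. By \eqref{tv},
\[
\|s\sqrt{g_x}-\bar s\sqrt{p_x}\|_{L_2}\leq\|(s-\bar s)\sqrt{g_x}\|_{L_2}+C\log n\,\|p_x-g_x\|_{L_1}^{1/2}\to0
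\]
uniformly in $x$. With \eqref{hel} and $v_n\to v$, this gives, uniformly in $x$,
\begin{equation}\label{dqm}
\begin{gathered}
\int\Big(\sqrt{p_{n,x}}-\sqrt{p_x}-\frac{\bar s\sqrt{p_x}}{2\sqrt n}\Big)^2dw=o(1/n),\\
\int\bar s^2p_x\,dw-I(x)\to0,\qquad\int\bar s\,p_x\,dw\to0 .
\end{gathered}
\end{equation}

\emph{Step 1: the expansion.} Write $\E_{i-1}=\E[\,\cdot\,|\mathcal F_{(i-1)h}]$, and let
\[
W_i=2\Big(\sqrt{p_{n,x}(U_i)/p_x(U_i)}-1\Big),\qquad x=X_{(i-1)h}.
\]
The log-likelihood ratio equals $2\sum_i\log(1+W_i/2)$. By \eqref{dqm}, uniformly in $i$ and in the sample,
\[
\E_{i-1}(W_i-n^{-1/2}\xi_i)^2=o(1/n),
\]
\[
\E_{i-1}W_i=-\int\big(\sqrt{p_{n,x}}-\sqrt{p_x}\big)^2dw=-\frac{I(X_{(i-1)h})}{4n}+o(1/n).
\]
Orthogonality of martingale increments gives $\sum_iW_i=M_n-J_n/4+o_\P(1)$. Since $|\xi_i|\leq C\log n$, we also get
\[
\max_i|W_i|=o_\P(1),\qquad\sum_iW_i^2=\frac1n\sum_i\xi_i^2+o_\P(1)=J_n+o_\P(1).
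\]
The sequence $J_n$ is bounded. So \eqref{laq} follows from $2\log(1+W/2)=W-W^2/4+O(|W|^3)$.

\emph{Step 2: the limit.} The increments $\Delta_iM=n^{-1/2}(\xi_i-\E_{i-1}\xi_i)$ are bounded by $Cn^{-1/2}\log n$. By \eqref{dqm}, their conditional variances are $n^{-1}(I(X_{(i-1)h})+o(1))$. Statement II follows from the martingale central limit theorem.

Let $nh=T$. The function $I$ is bounded and continuous, and $X$ is c\`adl\`ag. So the sum of the conditional variances up to time $t$ converges a.s.\ to $T^{-1}\int_0^tI(X_u)\,du$. By Jacod's stable limit theorem \cite[Theorem IX.7.28]{JS03}, statement I will follow once we show that
\begin{equation}\label{orth}
\E\sum_i|\Delta_iM|\,|Y_{ih}-Y_{(i-1)h}|\to0
\end{equation}
for every bounded martingale $Y$.

The martingale problem has a unique solution, and $X$ has no continuous martingale part. By \cite[Theorem III.4.29]{JS03}, $Y-Y_0$ is then an integral with respect to the compensated jump measure of $X$. Hence $Y=Y'+Y''$, where $Y'$ is a martingale of integrable variation on $[0,T]$ and $Y''$ is a martingale with arbitrarily small $L_2$ norm. The contribution of $Y'$ to \eqref{orth} is $O(n^{-1/2}\log n)$. By the Cauchy inequality, the contribution of $Y''$ is at most $C\|Y_T''\|_{L_2}$. This proves \eqref{orth}. \qed

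\section{Proof of Theorem \ref{t3}}\label{s7}

The residual jumps will move the process to a fine lattice. An observation made shortly after such a jump is still close to the lattice if the drift is zero, but not under the alternative.

\emph{Step 1: the kernel.} Let $\Pi_r(x,\cdot)$ be the law of the random rounding of $x$ to $r\mathbb Z^d$: the coordinates are rounded up or down independently, preserving their means. This law is weakly continuous in $x$. For a rapidly decreasing sequence $r_k$ of negative powers of $2$, put
\[
\nu(x,du)=\sum_{k\geq1}2^{-k}r_k^{-\beta}\,\Pi_{r_k}(x,x+du),
\]
with the mass at $u=0$ discarded. Jumps of level $k$ have length at most $\sqrt d\,r_k$. So $\nu\in\mathcal M_\beta$ and $\mathbf H^\nu$ holds.

Let $\delta_\beta=1-\beta/\alpha$ and $\sigma_*=(2-\alpha)/(2-2\alpha)>1$. Condition \eqref{fail} says that $\sigma_*\delta_\beta d/(d-\beta)<1$. So we can fix numbers $\omega$ and then $\sigma>\sigma_*$ with
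\[
\frac{\delta_\beta}{d-\beta}<\omega<\frac1\alpha,\qquad\sigma(\delta_\beta+\beta\omega)<1,\qquad(\sigma-\sigma_*)\frac{1-\alpha}{\alpha}<\sigma\omega .
\]
Take a rapidly increasing sequence $n_k$. For $n=n_k$ and $h=1/n$ put
\[
\theta=h^{1/\alpha-1/2},\qquad s=h^\sigma,\qquad w=s^{1/\alpha},
\]
and let $r=r_k$ be a power of $2$ within a factor $2$ of $ws^{-\omega}$. Let $\rho=\sum_{j\leq k}2^{-j}r_j^{-\beta}$. Then $2^{-k}r^{-\beta}\leq\rho\leq r^{-\beta}$ and $sr^{-\beta}\asymp s^{\delta_\beta+\beta\omega}$. Also $\theta s/w=h^{-(\sigma-\sigma_*)(1-\alpha)/\alpha}$. If $n_k$ grows fast enough, then as $k\to\infty$
\begin{equation}\label{sca}
\rho s\to0,\qquad n\rho s\to\infty,\qquad(w/r)^d=o(\rho s),\qquad\frac{\theta s}{w}\to\infty,\qquad\frac{\theta s}{r}\to0,
\end{equation}
and $\sum_{j>k}r_j^{1-\beta}=o(w)$.

\emph{Step 2: the test.} By the equivalence of martingale problems and stochastic equations \cite{Kur11}, $X$ can be realized as the sum of the drift, an isotropic stable process $Z$, and the roundings. The roundings of each level occur at the times of a Poisson process, and these processes and $Z$ are independent.

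Call the roundings of levels $j\leq k$ \emph{resets}. They occur at rate $\rho$ and put $X$ on the lattice $\mathbb L=r\mathbb Z^d$. The total length of all other roundings on $[0,1]$ has mean $o(w)$, so it is at most $w$ with probability tending to $1$. Let $\tau_t$ be the time since the last reset, with $\tau_t=t$ if there has been none. Recall that $X_0=0\in\mathbb L$. On the event just described, and for a constant drift $b'$, the point $X_t$ is for all $t\leq1$ within the distance $w$, modulo $\mathbb L$, of
\[
V_t=b'\tau_t+Z_t-Z_{t-\tau_t}.
\]
Our test statistic is $\mathcal T=\#\{i\leq n:\ \mathrm{dist}(X_{ih},\mathbb L)\leq2w\}$.

\emph{Step 3: zero drift.} Consider the event that a reset occurs in $(ih-s,ih]$ and that $|Z_{ih}-Z_t|\leq w$ throughout this interval. It implies $|V_{ih}|\leq w$. These events are independent for different $i$, because $s<h$. By scaling, each has probability at least $c_1\rho s$. Since $n\rho s\to\infty$,
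\[
\P_n(\mathcal T\geq c_1n\rho s/2)\to1 .
\]

\emph{Step 4: the drift $\theta e_1$.} Let $F(\tau)$ be the probability that $\theta\tau e_1+Z_\tau$ is within $3w$ of $\mathbb L$. The density of $Z_\tau$ is radially decreasing, so its periodization is at most $C(r^{-d}+\tau^{-d/\alpha})$. Hence
\[
F(\tau)\leq C(w/r)^d+C(s/\tau)^{d/\alpha},\qquad\tau>0 .
\]
Fix $K>1$. For large $k$ and $6w/\theta\leq\tau\leq Ks$, the point $\theta\tau e_1$ is at the distance $\theta\tau\geq6w$ from $\mathbb L$, by \eqref{sca}. For such $\tau$,
\[
F(\tau)\leq\P(|Z_\tau|\geq\theta\tau/2)\leq C\tau^{1-\alpha}\theta^{-\alpha}.
\]
The variable $\tau_{ih}$ is independent of $Z$. Its law has an atom at $ih$ and a density bounded by $\rho$. Using $d/\alpha>1$, we obtain
\[
\begin{aligned}
\sum_{i\leq n}\P\big(\mathrm{dist}(V_{ih},\mathbb L)\leq3w\big)\leq{}&Cn(w/r)^d+C\sum_{i\geq1}\Big(\frac s{ih}\Big)^{d/\alpha}\\
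&+Cn\rho s\Big(\frac w{\theta s}+K^{2-\alpha}\Big(\frac{w}{\theta s}\Big)^\alpha+K^{1-d/\alpha}\Big).
\end{aligned}
\]
The three terms in the last bracket come from $\tau<6w/\theta$, from $6w/\theta\leq\tau\leq Ks$, and from $\tau>Ks$. The sum over $i\geq1$ is bounded. Let $k\to\infty$ and then $K\to\infty$. By \eqref{sca}, the left side is $o(n\rho s)$. Markov's inequality gives
\[
\P_n'(\mathcal T\geq c_1n\rho s/2)\to0 .
\]
Together with Step 3, this proves asymptotic singularity along $n_k$. \qed

\appendix
\section{Appendix: stable densities}

The bounds \eqref{gup} and \eqref{glow} are of a classical type. We check that they hold with the uniformity we use.

The Fourier transform of $g$ is $e^\psi$, where
\[
\psi(\xi)=\Gamma(-\alpha)\int_{S^{d-1}}(-i\xi\cdot e)^\alpha\lambda(e)\,de .
\]
For even $\lambda$ the power may be replaced by $\cos(\pi\alpha/2)|\xi\cdot e|^\alpha$, and $\psi$ is then smooth across $\alpha=1$. The function $\psi$ is linear in $\lambda$, smooth in $\alpha$ and homogeneous of degree $\alpha$ in $\xi$, and $\mathrm{Re}\,\psi\leq-c|\xi|^\alpha$. It is of class $C^{d+7}$ in $\xi\neq0$, since a rotation of $\xi$ can be transferred to $\lambda$.

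Split $e^\psi$ by a smooth dyadic partition of unity. The region $|\xi|\geq1$ contributes $O((1+|w|)^{-d-7})$ to each derivative in \eqref{gup}, by integration by parts. In the region $|\xi|\leq2$ write $e^\psi=1+(e^\psi-1)$. The constant contributes a Schwartz function. The piece of $e^\psi-1$ with $|\xi|\asymp2^{-l}$, $l\geq0$, contributes at most
\[
C(1+l)^i\,2^{-l(d+\alpha+k)}(1+2^{-l}|w|)^{-d-7}.
\]
Since $\alpha+k<7$, summation over $l$ gives \eqref{gup}.

For constant $\lambda$, the bound \eqref{glow} is the well-known estimate of the isotropic stable density \cite{BG60}. In general, let $\lambda\geq\lambda_0>0$. Then $g(\alpha,\lambda;\cdot)$ is the convolution of $g(\alpha,\lambda_0;\cdot)$ with the strictly stable law of intensity $\lambda-\lambda_0$. These laws form a tight family when $\lambda$ is bounded, and \eqref{glow} follows.

\begin{thebibliography}{99}

\bibitem{AJ07} Y. A\"it-Sahalia and J. Jacod (2007). Volatility estimators for discretely sampled L\'evy processes. \emph{Ann. Statist.} \textbf{35}, 355--392.

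\bibitem{AJ08} Y. A\"it-Sahalia and J. Jacod (2008). Fisher's information for discretely sampled L\'evy processes. \emph{Econometrica} \textbf{76}, 727--761.

\bibitem{BG60} R. M. Blumenthal and R. K. Getoor (1960). Some theorems on stable processes. \emph{Trans. Amer. Math. Soc.} \textbf{95}, 263--273.

\bibitem{BDN25} A. Brouste, L. Denis, and T. Ng\^o (2025). LAMN property for stable-L\'evy SDEs with constant scale coefficient. \emph{ALEA Lat. Am. J. Probab. Math. Stat.}

\bibitem{BM18} A. Brouste and H. Masuda (2018). Efficient estimation of stable L\'evy process with symmetric jumps. \emph{Stat. Inference Stoch. Process.} \textbf{21}, 289--307.

\bibitem{Cl23} E. Cl\'ement (2023). Hellinger and total variation distance in approximating L\'evy driven SDEs. \emph{Ann. Appl. Probab.} \textbf{33}, 2176--2209.

\bibitem{CG15} E. Cl\'ement and A. Gloter (2015). Local asymptotic mixed normality property for discretely observed stochastic differential equations driven by stable L\'evy processes. \emph{Stoch. Proc. Appl.} \textbf{125}, 2316--2352.

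\bibitem{CG20} E. Cl\'ement and A. Gloter (2020). Joint estimation for SDE driven by locally stable L\'evy processes. \emph{Electron. J. Stat.} \textbf{14}, 2922--2956.

\bibitem{CGN19} E. Cl\'ement, A. Gloter, and H. Nguyen (2019). LAMN property for the drift and volatility parameters of a SDE driven by a stable L\'evy process. \emph{ESAIM Probab. Stat.} \textbf{23}, 136--175.

\bibitem{EK86} S. N. Ethier and T. G. Kurtz (1986). \emph{Markov Processes: Characterization and Convergence.} Wiley, New York.

\bibitem{Gl63} G. Glaeser (1963). Racine carr\'ee d'une fonction diff\'erentiable. \emph{Ann. Inst. Fourier} \textbf{13}, 203--210.

\bibitem{Go01} E. Gobet (2001). Local asymptotic mixed normality property for elliptic diffusion: a Malliavin calculus approach. \emph{Bernoulli} \textbf{7}, 899--912.

\bibitem{IKM15} D. Ivanenko, A. Kulik, and H. Masuda (2015). Uniform LAN property of locally stable L\'evy process observed at high frequency. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} \textbf{12}, 835--862.

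\bibitem{JS03} J. Jacod and A. N. Shiryaev (2003). \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer, Berlin.

\bibitem{Je82} P. Jeganathan (1982). On the asymptotic theory of estimation when the limit of the log-likelihood ratios is mixed normal. \emph{Sankhy\=a Ser. A} \textbf{44}, 173--212.

\bibitem{KKS21} V. Knopova, A. Kulik, and R. L. Schilling (2021). Construction and heat kernel estimates of general stable-like Markov processes. \emph{Dissertationes Math.} \textbf{569}; arXiv:2005.08491.

\bibitem{Ku19} A. Kulik (2019). Approximation in law of locally $\alpha$-stable L\'evy-type processes by non-linear regressions. \emph{Electron. J. Probab.} \textbf{24}.

\bibitem{Kur11} T. G. Kurtz (2011). Equivalence of stochastic equations and martingale problems. In \emph{Stochastic Analysis 2010}, 113--130. Springer, Berlin.

\bibitem{LY00} L. Le Cam and G. L. Yang (2000). \emph{Asymptotics in Statistics: Some Basic Concepts}, 2nd ed. Springer, New York.

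\bibitem{LV95} P.-L. Lions and C. Villani (1995). R\'egularit\'e optimale de racines carr\'ees. \emph{C. R. Acad. Sci. Paris S\'er. I} \textbf{321}, 1537--1541.

\bibitem{Ma19} H. Masuda (2019). Non-Gaussian quasi-likelihood estimation of SDE driven by locally stable L\'evy process. \emph{Stoch. Proc. Appl.} \textbf{129}, 1013--1059.

\end{thebibliography}
\end{document}
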